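\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\vs}{\varsigma}
\newcommand{\vr}{\varrho}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Smooth Poisson pencils and symplectic-Nijenhuis realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two compatible $C^\infty$ Poisson structures with no common kernel are, near every point, a quotient of a symplectic-Nijenhuis structure with constant coefficients. The point may be arbitrarily singular. In particular, such a pair is locally a quotient of the real and imaginary parts of a holomorphic symplectic structure. These realizations extend to dual pairs, also for complex values of the parameter of the pencil. We show that, when there is a common kernel, realizations with this property may fail to exist in every dimension.
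\end{abstract}

\maketitle

\section{Introduction}

A \emph{Poisson pencil}, or bi-Hamiltonian structure, is a pair of Poisson structures $(\pi_0,\pi_1)$ whose sum is Poisson. When $\pi_0$ is nondegenerate, $r=\pi_1^\sharp\circ(\pi_0^\sharp)^{-1}$ is a Nijenhuis operator, and it generates a hierarchy of Poisson structures and a family of functions in involution \cite{MM}. Bursztyn, Drummond and Netto \cite{BDN} extended this mechanism to Dirac structures, and showed that it passes to a quotient whenever $r$ does. Two members of a hierarchy may also descend to a quotient when $r$ does not. The result is then a pencil that may have no recursion operator, as is the case for the Kronecker pencils of many integrable systems \cite{GZ}. This paper is concerned with the converse question: \emph{is every Poisson pencil a quotient of a symplectic-Nijenhuis manifold?}

For a single Poisson structure, the corresponding statement is the existence of symplectic realizations \cite{CDW,Kar,We}, which is the origin of the theory of symplectic groupoids. For pencils, the problem is attributed to Zakrzewski in \cite{Pa2}, and it is stated for smooth manifolds in \cite{Pe2}. Two kinds of results are available. If the pencil already has a recursion operator, one can use integration: symplectic-Nijenhuis groupoids provide realizations in the integrable case \cite{BDN,SX}, and there are constructions by sprays \cite{BX,Pe2}. Otherwise, one relies on local classification at regular points. Petalidou \cite{Pe1} treated several cases in this way. Panasyuk \cite{Pa2} treated Kronecker pencils by means of Turiel's reconstruction of a pencil from its web \cite{Tu1}. He had earlier conjectured that generic real-analytic Kronecker pencils are quotients of holomorphic symplectic manifolds \cite{Pa1}. This second approach does not reach singular points, where there is no general classification. Even at regular points, the splitting into Kronecker and symplectic factors fails in the smooth category \cite{Tu2}.

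Our main result, Theorem~\ref{thm:main}, solves the local problem in the $C^\infty$ category under one pointwise hypothesis. \emph{If $\pi_0$ and $\pi_1$ have no common kernel at a point of an $n$-manifold, then near that point they are the quotient of a symplectic-Nijenhuis structure with constant coefficients on $\R^{2n}$.} Nothing is assumed about the behavior of ranks, eigenvalues or Jordan--Kronecker types. The statement has content even for symplectic-Nijenhuis manifolds, which are rarely flat: all of them are locally quotients of flat ones. It follows that pencils with no common kernel are locally quotients of holomorphic symplectic manifolds (Corollary~\ref{cor:hol}). This gives the local form of Panasyuk's conjecture for all smooth pencils without one-dimensional Kronecker blocks. It also gives a local converse to the concurrence of Dirac-Nijenhuis hierarchies (Corollary~\ref{cor:dirac}).

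The realizations we construct extend to dual pairs for real and for complex values of the parameter of the pencil. With this conclusion, the hypothesis cannot be removed. In Theorem~\ref{thm:counter} we give a pencil on $\R^7$, with one-dimensional common kernel, that has no such realization in any dimension. In particular it has no realization of dimension $10$, although each of its real members does. We do not decide whether every smooth pencil with a common kernel has a realization of some other kind, and all our constructions are local.

The paper is organized as follows. Definitions and linear algebra are in \S\ref{sec:prelim}. In \S\ref{sec:main} we reduce the main theorem to a linear problem by a Nash--Moser iteration on shrinking balls, in the style of \cite{Conn,Mo,Web}. The linear problem is in general overdetermined, and it is not elliptic; for $n=2$ it is ultrahyperbolic. We solve it in \S\ref{sec:linear} by parametrizing the complexified pencil by a disc, an idea that we take from split-signature twistor theory \cite{LM}. On the boundary circle the members of the pencil are real, and we integrate ordinary differential equations. In the interior they give an elliptic problem, which is treated in Appendix~\ref{app} by H\"ormander's $L^2$ method \cite{Ho}. A Riemann--Hilbert problem then removes the dependence on the parameter. The counterexample is in \S\ref{sec:counter}. Like the one in \cite{Tu2}, it is based on Lewy's phenomenon \cite{Lewy}.

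\tableofcontents

\section{Preliminaries: pencils and their realizations}\label{sec:prelim}

\subsection{Realizations and dual pairs}
All objects are $C^\infty$. For a pencil $(\pi_0,\pi_1)$ on an $n$-manifold $M$ and $\lambda\in\C$, the bivector $\pi_\lambda=\pi_0+\lambda\pi_1$ defines a Poisson bracket on complex-valued functions. We write $\pi^\sharp(\alpha)=i_\alpha\pi$.

\begin{defn}
A \emph{realization} of $(\pi_0,\pi_1)$ near $o\in M$ consists of a manifold $S$ with a pencil $(\Pi_0,\Pi_1)$, where $\Pi_0$ is nondegenerate, and a submersion $\phi:S\to M$ with $o\in\phi(S)$ and $\phi_*\Pi_j=\pi_j$ for $j=0,1$. It is \emph{flat} if $S$ is open in a vector space and $\Pi_0,\Pi_1$ are constant.
\end{defn}

Thus $S$ is symplectic-Nijenhuis, with $r=\Pi_1^\sharp\circ(\Pi_0^\sharp)^{-1}$. If $\Pi_\lambda$ is nondegenerate, then $\V_\lambda=\Pi_\lambda^\sharp(\phi^*T^*_\C M)$ is an involutive subbundle of $T_\C S$ of rank $n$.

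\begin{defn}
Suppose that $\Pi_\lambda$ is nondegenerate at $s\in S$. We say that $\phi$ \emph{extends to a dual pair} at $(s,\lambda)$ if, near $s$, there are $\dim S-n$ complex functions with independent differentials that are annihilated by $\V_\lambda$.
\end{defn}

These functions commute with $\phi^*C^\infty(M)$, and form its polar function group \cite{We}. By the Frobenius theorem they exist if $\lambda$ is real, or if the realization is real analytic.

\subsection{The pointwise problem}

\begin{defn}
A pencil is \emph{transitive} at $o$ if the images of $\pi_0^\sharp$ and $\pi_1^\sharp$ span $T_oM$. Equivalently, $\ker\pi_0^\sharp\cap\ker\pi_1^\sharp=0$ at $o$.
\end{defn}

This is an open condition. It excludes only the one-dimensional blocks in the Jordan--Kronecker decomposition of the pair $(\pi_0,\pi_1)|_o$.

\begin{lem}\label{lem:linear}
Let $P_0,P_1$ be bivectors on $\R^n$ with no common kernel. There are bivectors $\Pi_0,\Pi_1$ on $\R^{2n}$, with $\Pi_0$ nondegenerate, and a linear surjection $\ell:\R^{2n}\to\R^n$ such that $\ell_*\Pi_j=P_j$ and the $2n$ vectors $\Pi_j^\sharp(d\ell^a)$ form a basis.
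\end{lem}

\begin{proof}
Let $\ell$ be the projection on the first $n$ coordinates. For a skew-symmetric matrix $P_2$, set
$$
\Pi_0=\begin{pmatrix}P_0&P_1\\ P_1&P_2\end{pmatrix},\qquad
\Pi_1=\begin{pmatrix}P_1&P_2\\ P_2&0\end{pmatrix}.
$$
The vectors $\Pi_j^\sharp(d\ell^a)$ are the rows of $\Pi_0$, so it suffices to make $\Pi_0$ invertible. Choose $P_2$ so that $\Pi_0$ has the largest possible rank. Its kernel has even dimension and meets $\R^n\oplus0$ trivially. If the kernel were nonzero, some skew-symmetric form depending only on the second summand would be nonzero on it. Adding a small multiple of this form to $P_2$ would increase the rank.
\end{proof}

\section{Realization of transitive pencils}\label{sec:main}

\subsection{The theorem and its consequences}

\begin{thm}\label{thm:main}
Let $(\pi_0,\pi_1)$ be a smooth Poisson pencil on an $n$-manifold, transitive at $o$. Then it has a flat realization of dimension $2n$ near $o$. This realization extends to a dual pair at every $(s,\lambda)$ for which $\Pi_\lambda$ is nondegenerate.
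\end{thm}

A symplectic-Nijenhuis manifold is transitive at every point. By composing realizations we obtain the following.

\begin{cor}
Every symplectic-Nijenhuis manifold has a flat realization near each of its points. If a pencil, transitive or not, has a realization near $o$, then it has a flat one.
\end{cor}

The flat model can be chosen independently of the pencil.

\begin{cor}\label{cor:hol}
Let $\pi_0,\pi_1$ be smooth bivector fields on an $n$-manifold, with no common kernel at $o$. The following are equivalent:
\begin{itemize}
\item[(a)] $(\pi_0,\pi_1)$ is a Poisson pencil near $o$.
\item[(b)] A submersion from an open subset of $\C^{4n}$ onto a neighborhood of $o$ takes the real and imaginary parts of the standard holomorphic Poisson structure to $\pi_0$ and $\pi_1$.
\item[(c)] A submersion from an open subset of $\R^{4n}\times\R^{4n}$ onto a neighborhood of $o$ takes the standard Poisson structure of the first factor to $\pi_0$, and that of the second factor to $\pi_1$.
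\end{itemize}
\end{cor}

\begin{proof}
Each of (b) and (c) implies (a), by naturality of the Schouten bracket. For the converse, by Theorem~\ref{thm:main} it suffices to treat constant bivectors $\Pi_0,\Pi_1$ on $\R^{2n}$. If $\{p_a,q^b\}=\delta_a^b$ and $A$ is skew-symmetric, the functions $l_A^a=q^a+\frac12\sum_bA^{ab}p_b$ satisfy $\{l_A^a,l_A^b\}=A^{ab}$. For (b), use holomorphic coordinates $(q,p)$ and the map $\Re l_A$, with $A=4(\Pi_0+i\Pi_1)$. For (c), add the map $l_{\Pi_0}$ on the first factor and the map $l_{\Pi_1}$ on the second.
\end{proof}

Following \cite[\S4.4]{BDN}, Dirac structures $L_0,L_1$ \emph{concur} if
$\{(X_0+X_1,\alpha)\mid(X_j,\alpha)\in L_j\}$
is a Dirac structure. It is shown there that this holds for the members $L_{(k,0)}=(r^k,\mathrm{id})(L)$ of a Dirac-Nijenhuis hierarchy, and that they share the same null distribution.

\begin{cor}\label{cor:dirac}
Let $L_0,L_1$ be concurring Dirac structures on $M$ with the same null distribution, of constant rank, and suppose that $\mathrm{pr}_T(L_0)+\mathrm{pr}_T(L_1)=TM$. Then, locally, $L_0$ and $L_1$ are the forward images, under one submersion, of $L$ and $L_{(1,0)}$ for a Dirac-Nijenhuis structure $(L,r)$ with constant coefficients.
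\end{cor}

\begin{proof}
Locally $M=Q\times\R^k$, and $L_j$ is the pullback of a Poisson structure $\pi_j$ on $Q$. The hypotheses say that $(\pi_0,\pi_1)$ is a transitive pencil. Let $\phi:S\to Q$ be a flat realization. On $S\times\R^k$, take the pullback $L$ of $\Pi_0$, the operator $r=\Pi_1^\sharp(\Pi_0^\sharp)^{-1}\oplus\mathrm{id}$, and the map $\phi\times\mathrm{id}$.
\end{proof}

\subsection{The linearized equation}\label{subsec:lin}
We now begin the proof of Theorem~\ref{thm:main}. Take coordinates on $M$ centered at $o$, and apply Lemma~\ref{lem:linear} to $P_j=\pi_j(0)$. Choose linear coordinates $x$ on $\R^{2n}$ in which
\begin{equation}\label{eq:model}
\Pi_0^\sharp(d\ell^a)=\partial_a,\qquad \Pi_1^\sharp(d\ell^a)=\partial_{n+a},\qquad a=1,\dots,n.
\end{equation}
We denote by $B_R$ the open ball $\{|x|<R\}$ and by $\|\cdot\|_k$ the $C^k$-norm. We fix a small $\eta>0$, depending only on $\Pi_0,\Pi_1,\ell$; the conditions on it will appear along the way.

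For $t>0$, the matrices $\pi_j(t\,\cdot)$ define a pencil, and if $\phi$ realizes it then $t\phi(\cdot/t)$ realizes $(\pi_0,\pi_1)$. We replace $\pi_j$ by $\pi_j(t\,\cdot)$ with $t$ small. So we may assume that, on the $1$-neighborhood of $\ell(B_1)$, each norm $\|\pi_j\|_k$ is bounded independently of $t$, and $\|\pi_j-\pi_j(0)\|_2\le\eta$.

For $|z|\le1$, put
$$
\Pi(z)=\Pi_++z\Pi_-,\qquad \Pi_\pm=\tfrac12(\Pi_0\pm i\Pi_1),\qquad \sigma=1-|z|^2,
$$
and define $\pi(z)$ in the same way. For $z=e^{2i\theta}$, the bivector $e^{-i\theta}\Pi(z)=\cos\theta\,\Pi_0+\sin\theta\,\Pi_1$ is real. From now on $\{\cdot,\cdot\}$ is the bracket of $\Pi(z)$, and $\pi^{ab}$ are the components of $\pi(z)$.

Let $\phi:B_R\to\R^n$ be close to $\ell$, and consider the vector fields
$$
L_a=\{\phi^a,\cdot\}=Z_a+z\bar Z_a,\qquad a=1,\dots,n.
$$
By \eqref{eq:model}, the $Z_a,\bar Z_a$ form a frame. A \emph{cochain} is a function with values in the complex exterior algebra on generators $e_1,\dots,e_n$. Summing over repeated indices, we define
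$$
E_z=\tfrac12E^{ab}e_ae_b,\qquad E^{ab}=\{\phi^a,\phi^b\}-\pi^{ab}(\phi),
$$
and a derivation $d_z$ of degree $1$ by
$$
d_zf=(L_af)\,e_a,\qquad d_ze_k=-\tfrac12\,\partial_k\pi^{ab}(\phi)\,e_ae_b.
$$
We have $E_z=E_++zE_-$ and $d_z=d_++zd_-$, where $E_-$ and $d_-$ are the conjugates of $E_+$ and $d_+$. The map $\phi$ is Poisson for both brackets if and only if $E_+=0$. Identifying a map $v$ to $\R^n$ with the $1$-cochain $v^ae_a$, we have, for small $v$,
\begin{equation}\label{eq:taylor}
E_+(\phi+v)=E_+(\phi)+d_+v+O(\|v\|_1^2).
\end{equation}

\begin{lem}\label{lem:bianchi}
We have $d_zE_z=0$, and
$$
d_z^2f=\tfrac12\{E^{ab},f\}e_ae_b,\qquad
d_z^2e_l=-\tfrac12E^{ik}\,\partial_k\partial_l\pi^{ab}(\phi)\,e_ie_ae_b.
$$
\end{lem}

\begin{proof}
For any function $F$ on $\R^n$, $L_i(F(\phi))=(\pi^{ik}+E^{ik})\partial_kF$. By the Jacobi identity for $\Pi(z)$,
$$
d_zE_z=-\tfrac12(\pi^{ik}+E^{ik})\partial_k\pi^{ab}\,e_ie_ae_b-\tfrac12E^{ki}\partial_k\pi^{ab}\,e_ae_be_i.
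$$
This vanishes by the Jacobi identity $\pi^{ik}\partial_k\pi^{ab}e_ie_ae_b=0$ for $\pi(z)$. The formula for $d_z^2f$ follows from
\begin{equation}\label{eq:LL}
[L_a,L_b]=\partial_k\pi^{ab}(\phi)L_k+\{E^{ab},\cdot\}.
\end{equation}
Finally, the terms of $d_z^2e_l$ not involving $E$ add up to $-\frac12\partial_l(\pi^{ik}\partial_k\pi^{ab})e_ie_ae_b=0$.
\end{proof}

\subsection{The iteration}
Fix the usual smoothing operators $S_\mu$, $\mu\ge1$, on $\R^{2n}$, and constants $c_k\geq1$ such that
$$
\|S_\mu f\|_k\le c_k\mu^k\|f\|_0,\qquad \|f-S_\mu f\|_1\le c_k\mu^{1-k}\|f\|_k\quad(k\ge1).
$$

\begin{defn}
A smooth map $\phi:B_R\to\R^n$, with $\frac12\le R\le1$, is a \emph{$(\tau,m)$-approximation} if
$$
\|\phi-\ell\|_4\le\eta,\qquad \|\phi-\ell\|_k\le c_k\tau^{k-4}\ \ (k\ge5),\qquad \|E_+\|_0\le\tau^{-m}.
$$
\end{defn}

We use the following conventions. The letter $c$ denotes a constant depending only on $n$, which may increase from one occurrence to the next. Constants $C,C_k$ may depend on $m$ and on the fixed data, but not on $\tau,R,\phi,t$. The integer $m$ is large in terms of $n$, and $\tau$ is large in terms of $m$. For $\mu\ge\tau$ we write
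$$
f=O_\mu(\tau^{-s})\quad\text{if}\quad \|f\|_k\le C_k\,\tau^{c-s}\mu^k\ \text{ for all }k.
$$
Here derivatives are taken in all the variables on which $f$ depends. It is essential that $c$ depends on neither $k$ nor $m$. We also set
$$
\Delta=(\log\tau)^{-1/2},\qquad T_1=\tau^{10/9},\qquad T_2=\tau^{11/9}.
$$

For a $(\tau,m)$-approximation we have $\|E_+\|_k\le C_k\tau^k$ for all $k$. Interpolating between $\|E_+\|_0$ and $\|E_+\|_{km}$, and using Lemma~\ref{lem:bianchi}, we see that
\begin{equation}\label{eq:small}
E_z\ \text{and the coefficients of the first order operator } d_z^2\ \text{are } O_\tau(\tau^{-m}).
\end{equation}
The next result is proven in \S\ref{sec:linear}.

\begin{prop}\label{prop:linear}
For every $(\tau,m)$-approximation $\phi$ on $B_R$ there is a real $1$-cochain $v$ on $B_{R-\Delta}$ such that
$$
v=O_{T_2}(\tau^{-m}),\qquad \|d_+v-E_+\|_0\le C\tau^{c-2m}.
$$
\end{prop}

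\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi$ and $v$ be as in the proposition, and put $\tau'=\tau^{4/3}$. Take a cutoff $\chi$, with values in $[0,1]$, supported in $B_{R-\Delta}$, equal to $1$ on $B_{R-2\Delta}$, and with $\|\chi\|_k\le C_k\Delta^{-k}$. Let $v'=S_{\tau'}(\chi v)$ and $\phi'=\phi-v'$ on $B_{R-2\Delta}$.

Since $T_2/\tau'=\tau^{-1/9}$, the second smoothing inequality, with $k$ large, gives $\|v'-v\|_1\le C\tau^{c-2m}$ on $B_{R-2\Delta}$. By \eqref{eq:taylor}, $\|E_+(\phi')\|_0\le C\tau^{c-2m}$. Hence there are $m_0\ge12$ and numbers $\tau_*(m)\geq 8$ such that, for $m\ge m_0$ and $\tau\ge\tau_*(m)$,
\begin{equation}\label{eq:step}
\|E_+(\phi')\|_0\le(\tau')^{-m-1},\qquad
\|\phi'-\phi\|_k\le c_k(\tau')^k\tau^{-m/2}\ \text{ for all }k.
\end{equation}
As $\tau'\ge2\tau$ and $\tau^{m/2}\ge2(\tau')^4$, it follows that $\|\phi'-\ell\|_k\le c_k(\tau')^{k-4}$ for $k\ge5$. So $\phi'$ is a $(\tau',m+1)$-approximation, provided that $\|\phi'-\ell\|_4\le\eta$.

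Choose $\tau_0\ge\tau_*(m_0)$ so large that the sequence $\tau_{j+1}=\tau_j^{4/3}$ satisfies
$$
\sum_j2(\log\tau_j)^{-1/2}\le\tfrac12,\qquad \sum_jc_4\tau_{j+1}^4\tau_j^{-m_0/2}\le\eta.
$$
Since $E_+(\ell)=O(t)$, we can then choose $t$ so that $\phi_0=\ell$ is a $(\tau_0,m_0)$-approximation on $B_1$. Put $m_{j+1}=m_j+1$ if $\tau_{j+1}\ge\tau_*(m_j+1)$, and $m_{j+1}=m_j$ otherwise. Iterating, we obtain $(\tau_j,m_j)$-approximations $\phi_j$ on balls containing $B_{1/2}$. We have $m_j\to\infty$, so by \eqref{eq:step} they converge in $C^\infty(B_{1/2})$ to a map $\phi$ with $E_+(\phi)=0$ and $\|\phi-\ell\|_4\le\eta$. For small $\eta$, $\phi$ is a submersion whose image contains $0$, so it is a flat realization.

The vector fields $\Pi_j^\sharp(d\phi^a)$ form a frame. Hence, for non-real $\lambda$, the involutive bundle $\V_\lambda$ satisfies $\V_\lambda\oplus\bar\V_\lambda=T_\C B_{1/2}$. By the Newlander--Nirenberg theorem \cite{NN}, it locally annihilates $n$ independent functions. For real $\lambda$ we use the Frobenius theorem.
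\end{proof}

\section{Solution of the linearized equation}\label{sec:linear}

We fix a $(\tau,m)$-approximation $\phi$ on $B_R$, and look for an approximate solution of $d_zv=E_z$ that does not depend on $z$.

\subsection{The real members of the pencil}
We use a homotopy operator associated with an Euler-like section, cf.\ \cite{BLM}, chosen so that its flow preserves the ball.

\begin{lem}\label{lem:real}
There is a Laurent polynomial $\beta$ in $z$, whose coefficients are $1$-cochains on $B_R$, such that $\beta$ is real for $|z|=1$ and, on $B_R\times\{0\le\sigma\le2/T_1\}$,
$$
\beta=O_{T_1}(\tau^{-m}),\qquad d_z\beta-E_z=O_{T_1}(\tau^{-2m}).
$$
\end{lem}

\begin{proof}
For $z=e^{2i\theta}$, the objects $X_a=e^{-i\theta}L_a$, $d=e^{-i\theta}d_z$ and $E=e^{-i\theta}E_z$ are real. Put $u_a=X_a(|x|^2/2)$. By \eqref{eq:model}, the matrix $(X_au_b)$ is $I+O(\eta)$; let $W$ be its inverse. Define
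$$
\varepsilon^a=u_bW_{ba},\qquad Y=\varepsilon^aX_a,\qquad \Lie=d\iota+\iota d,
$$
where $\iota$ is the contraction given by $\iota e_a=\varepsilon^a$. Then $Yu_a=u_a$, and $Y(|x|^2/2)=u_bW_{ba}u_a\ge0$. Since $d\varepsilon^a=e_a+u_b\,dW_{ba}$, the derivation $\Lie$ acts on $p$-cochains by
$$
\Lie=Y+p+u_bK_b,
$$
where the matrices $K_b$ involve at most three derivatives of $\phi$.

For $x\in B_R$, let $x_s$ solve $\dot x_s=u_b(x)(W_{ba}X_a)(x_s)$, with $x_1=x$. Then $u(x_s)=s\,u(x)$, so $s\dot x_s=Y(x_s)$. Hence $|x_s|$ is nondecreasing for $0<s\le1$, and $x_s$ is defined and lies in $B_R$ for all $s\in[0,1]$. Along this curve, the equation $\Lie f=g$ reads
$$
\frac{d}{ds}\big(s^pf(x_s)\big)+u_b(x)K_b(x_s)\,s^pf(x_s)=s^{p-1}g(x_s).
$$
For $p\ge1$ it has the unique smooth solution $f(x)=\int_0^1s^{p-1}U(s,x)g(x_s)\,ds$, where $U$ is the propagator from $s$ to $1$ of the homogeneous equation.

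As functions of $(x,\theta)$, the coefficients $u_b$, $W_{ba}X_a$ and $K_b$ have $C^k$-norms at most $C_k\tau^{k-1}$ for $k\ge1$. By Gronwall's inequality and induction on $k$, the same holds for $x_s$ and $U$. Therefore $\Lie^{-1}$ preserves each class $O_\tau(\tau^{-s})$.

Set $\tilde\beta=\Lie^{-1}\iota E=O_\tau(\tau^{-m})$. Since $dE=0$, we have
$$
\Lie(E-d\tilde\beta)=(d^2\iota-\iota d^2)\tilde\beta,
$$
and so $E-d\tilde\beta=O_\tau(\tau^{-2m})$ by \eqref{eq:small}. Both $d$ and $E$ change sign under $\theta\mapsto\theta+\pi$. Averaging over this translation, we may assume that $\tilde\beta$ is a function of $z$.

Let $\beta$ be the partial sum of the Fourier series of $\tilde\beta$ over the powers $z^j$ with $|j|\le T_1$. Since $T_1=\tau^{10/9}$, each $C^k$-norm of $\beta-\tilde\beta$ is smaller than any power of $\tau$. Thus $\beta$ and $d_z\beta-E_z$ are Laurent polynomials of degree at most $T_1+1$, with coefficients $O_\tau(\tau^{-m})$ and $O_\tau(\tau^{-2m})$, respectively. The lemma follows, because the monomials involved are uniformly bounded for $0\le\sigma\le2/T_1$.
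\end{proof}

\subsection{The non-real members of the pencil}
We now treat $z$ as an additional variable. Put
$$
\vs=\sigma-1/T_2,\qquad \Omega=B_R\times\{\vs>0\},\qquad L_0=\eta\vs\,\partial_{\bar z}.
$$
Adjoin the generator $e_0=d\bar z/(\eta\vs)$, and define
$$
\D=d_z+e_0L_0=d_z+d\bar z\,\partial_{\bar z},\qquad \D e_0=0.
$$
As $d_z$ depends holomorphically on $z$, we have $\D^2=d_z^2$ and $\D E_z=0$. The following result is proven in Appendix~\ref{app}.

\begin{prop}\label{prop:disc}
Let $\alpha$ be a $2$-cochain on $\Omega$ that vanishes where $\sigma\le1/T_1$, with
$$
\alpha=O_{T_2}(\tau^{-m}),\qquad \|\D\alpha\|_0\le C\tau^{c-2m}.
$$
Then there is a $1$-cochain $\Gamma$ on $B_{R-\Delta}\times\{|z|\le1\}$, vanishing where $\sigma\le2/T_2$, such that
$$
\Gamma=O_{T_2}(\tau^{-m}),\qquad \|\D\Gamma-\alpha\|_1\le C\tau^{c-2m}.
$$
\end{prop}

On the supports of these cochains, passing from $e_0$ to $d\bar z$ only changes $c$. We fix a smooth function $\chi_0:\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

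\subsection{Eliminating the parameter}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
With $\beta$ as in Lemma~\ref{lem:real} and $\chi=\chi_0(T_1\sigma)$, let
$$
\alpha=(1-\chi)E_z-(\partial_{\bar z}\chi)\,d\bar z\,\beta.
$$
Then $\D\alpha=(\partial_{\bar z}\chi)\,d\bar z\,(d_z\beta-E_z)$, so Proposition~\ref{prop:disc} applies. Write $\Gamma=\gamma+g\,d\bar z$, where $\gamma$ does not involve $d\bar z$, and put
$$
b=\chi\beta+\gamma,\qquad q=\partial_{\bar z}b-d_zg.
$$
The two components of $\D\Gamma-\alpha$ are $d_z\gamma-(1-\chi)E_z$ and $q$. Together with Lemma~\ref{lem:real}, this gives
\begin{equation}\label{eq:bq}
\|d_zb-E_z\|_0+\|q\|_1\le C\tau^{c-2m}.
\end{equation}
Moreover, $b,g,q$ are $O_{T_2}(\tau^{-m})$. Near $|z|=1$, $g$ and $q$ vanish and $b=\beta$.

For a function $F$ with compact support in the open unit disc and $j=0,1$, define
$$
(I_jF)(z)=\frac1\pi\int\Big(\frac{F(w)}{z-w}+\frac{z^j\,\overline{F(w)}}{1-z\bar w}\Big)\,dA(w).
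$$
Then $\partial_{\bar z}I_jF=F$. On the unit circle, $\overline{I_0F}=zI_0F$ and $I_1F$ is real. Both operators are bounded for the sup norm, since $|1-z\bar w|\ge|z-w|$, and they commute with derivatives in $x$.

Let $h=I_0g$. For $|z|=1$ we have $\bar h=zh$, so $d_zh=d_+h+zd_-h$ is real. It follows that
$$
v=b-d_zh-I_1q
$$
is holomorphic in $z$ and real on the unit circle. Hence $v$ is real and independent of $z$. Evaluating at $z=0$, we get $v=O_{T_2}(\tau^{-m})$ and
$$
d_+v-E_+=\big(d_zb-E_z-d_z^2h-d_zI_1q\big)\big|_{z=0}.
$$
By \eqref{eq:small} and \eqref{eq:bq}, this is bounded by $C\tau^{c-2m}$.
\end{proof}

\section{Pencils with a common kernel}\label{sec:counter}

The notation of this section is independent of \S\S\ref{subsec:lin}--\ref{sec:linear}. On $M=\R^7$, with coordinates $\mathbf m=(x_1,x_2,y_1,y_2,t,p_1,p_2)$, consider the smooth bivector fields
\begin{equation}\label{eq:example}
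\pi_0=\sum_j\partial_{p_j}\wedge\partial_{x_j}+f(t)\,\partial_{p_1}\wedge\partial_{p_2},\qquad
\pi_1=\sum_j\partial_{p_j}\wedge(\partial_{y_j}+x_j\partial_t),
\end{equation}
where $f(t)=\sum_{l\ge1}e^{-\sqrt l}\cos(lt)$. The two vector fields $Z_j=\partial_{x_j}+\lambda(\partial_{y_j}+x_j\partial_t)$ commute, so $\pi_\lambda$ is Poisson. It has constant rank $4$, with Casimirs
$$
\zeta_j=y_j-\lambda x_j,\qquad w=t-\lambda|x|^2/2.
$$
The common kernel of $\pi_0$ and $\pi_1$ is spanned by $dt-x_1dy_1-x_2dy_2$.

\begin{thm}\label{thm:counter}
Let $\phi:S\to M$ be a realization of \eqref{eq:example}, of any dimension, and let $\phi(s)=0$. If $\lambda$ is not real and $\Pi_\lambda$ is nondegenerate at $s$, then $\phi$ does not extend to a dual pair at $(s,\lambda)$. In particular, there is no realization of dimension $10$ near the origin.
\end{thm}

\begin{proof}
The last assertion follows from the first. Indeed, $\Pi_\lambda$ is nondegenerate at $s$ for all but finitely many $\lambda$, and in dimension $10$ the three Casimirs would give a dual pair.

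Suppose that $\phi$ extends to a dual pair at $(s,\lambda)$. By conjugation we may assume that $\Im\lambda>0$. We omit $\phi^*$ from the notation and put $N=\dim S-7$.

The annihilator of $\V_\lambda$ meets $\phi^*T_\C^*M$ in the span of $d\zeta_1,d\zeta_2,dw$. So it has a local frame consisting of these three forms and the differentials of $N-3$ further functions, independent modulo $d\mathbf m$. Adding three more functions, we obtain $k=(k_1,\dots,k_N)$ such that $(d\mathbf m,dk)$ is a coframe near $s$. After a complex affine change of $k$, we have
$$
k=r+O(|\mathbf m|)+O(|r|^2)
$$
in real coordinates $(\mathbf m,r)$ centered at $s$. Consider
$$
\Xi=dp_1\wedge dp_2\wedge d\zeta_1\wedge d\zeta_2\wedge dw\wedge dk_1\wedge\dots\wedge dk_N.
$$
Its kernel has rank $2$ and lies in $\V_\lambda$. The basis $\xi_1,\xi_2$ of this kernel dual to $dx_1,dx_2$ projects to
$$
Z_1=\pi_\lambda^\sharp(dp_1+f\,dx_2),\qquad Z_2=\pi_\lambda^\sharp(dp_2-f\,dx_1).
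$$
Since $\phi$ is Poisson, the complex symplectic form $\omega$ inverse to $\Pi_\lambda$ satisfies $\omega(\xi_1,\xi_2)=\pm f(t)$. Write $\omega=d\vartheta$ near $s$. For every entire function $G$ of $(p,\zeta,w,k)$ we have $dG\wedge\Xi=0$, and hence
\begin{equation}\label{eq:exact}
d(G\,\vartheta\wedge\Xi)=G\,\omega\wedge\Xi=\pm f(t)\,G\,d\mathbf m\wedge dk.
\end{equation}

We test this identity against Gaussians, as in the FBI transform \cite{Sj}. Write $\zeta^2=\sum\zeta_j^2$, and similarly for $p^2$ and $k^2$. Below, $a$ denotes a positive constant that may decrease from line to line. Since $\Im w=-\Im\lambda\,|x|^2/2$, for small $\kappa>0$ we have
\begin{equation}\label{eq:phase}
\Re\big(-iw-\kappa(w^2+\zeta^2+p^2)\big)\le-a|\mathbf m|^2\quad\text{whenever }|x|\le1.
\end{equation}
Also $\Re k^2\ge|r|^2/2-C|\mathbf m|^2$ near $s$. For $\tau\to\infty$, take
$$
\Psi(w)=e^{-i\tau w-\kappa\tau w^2},\qquad G=\Psi'(w)\,e^{-\kappa\tau(\zeta^2+p^2)}\,e^{-\kappa'\tau k^2}.
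$$
For small $\kappa'>0$, we have $|G|\le C\tau e^{-a\tau(|\mathbf m|^2+|r|^2)}$ near $s$.

Choose a small ball $V$ in the variables $r$, and then a much smaller neighborhood $U$ of $0$ in $M$, the product of a disc $|x|\le\delta$ and a box. By Stokes' theorem, the integral of \eqref{eq:exact} over $U\times V$ is $O(e^{-a\tau})$. The form $e^{-\kappa'\tau k^2}dk$ is closed on $\C^N$, and for $\mathbf m\in U$ the linear homotopy from $k(\mathbf m,r)$ to $r$ satisfies $\Re k^2\ge a$ on $\partial V$. Therefore, uniformly in $\mathbf m\in U$,
$$
\int_Ve^{-\kappa'\tau k^2}dk=(\pi/\kappa'\tau)^{N/2}+O(e^{-a\tau}).
$$
We conclude that $\int_Uf(t)\Psi'(w)e^{-\kappa\tau(\zeta^2+p^2)}d\mathbf m=O(e^{-a\tau})$.

By \eqref{eq:phase} we may extend the integrals in $y,p,t$ to the whole real line. Those in $y$ and $p$ give a constant multiple of $\tau^{-2}$, independent of $x$. The integral in $x$ is
$$
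\int_{|x|\le\delta}\Psi'(t-\lambda|x|^2/2)\,dx=\frac{2\pi}{\lambda}\Big(\Psi(t)-\Psi(t-\lambda\delta^2/2)\Big),
$$
and the last term contributes $O(e^{-a\tau})$. Hence
$$
\int_\R f(t)\,e^{-i\tau t-\kappa\tau t^2}\,dt=O(e^{-a\tau}).
$$
But every term of the series defining $f$ makes a positive contribution to this integral. For integer $\tau$, the term $l=\tau$ alone contributes at least $a\,\tau^{-1/2}e^{-\sqrt\tau}$. This is a contradiction.
\end{proof}

\begin{rmk}
By the splitting theorem \cite{We}, each real member of \eqref{eq:example} has a local symplectic realization of dimension $7+3=10$. Theorem~\ref{thm:counter} does not exclude a larger realization of the pencil for which the bundles $\V_\lambda$, with $\lambda$ non-real, lack a complete set of first integrals. \hfill$\diamond$
\end{rmk}

\appendix

\section{Proof of Proposition~\ref{prop:disc}}\label{app}

We adapt the method of \cite[Ch.~IV]{Ho} to the present situation, in which $\D^2$ is small but not zero. Indices now run from $0$ to $n$. The $e_a$ are orthonormal, and $\iota_a$ is the adjoint of multiplication by $e_a$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ with respect to Lebesgue measure, and $*$ for formal adjoints.

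\subsection{Commutators}
The following lemma is where transitivity enters this appendix.

\begin{lem}\label{lem:comm}
The brackets $[L_a,L_b]$ and $[L_a,\bar L_b]$ are linear combinations of the $L_k,\bar L_k$. The coefficients are $O(\eta)$, and their derivatives along the $L_k,\bar L_k$ are bounded, uniformly in $\tau$. For $g\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:grad}
\|\sigma\nabla_xg\|+\|\vs\nabla_zg\|\le C\Big(\sum_a\|L_ag\|+\|g\|\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $a,b\ge1$. We have $\sigma\bar Z_a=\bar L_a-\bar zL_a$, and the $Z_a,\bar Z_a$ form a frame. So each $\sigma\partial_{x_i}$ is a combination of the $L_k,\bar L_k$ with $C^1$-bounded coefficients. Since $\sigma\ge1/T_2$, the claim for $[L_a,L_b]$ follows from \eqref{eq:LL} and \eqref{eq:small}. Next,
$$
[L_a,\bar L_b]=\bar z[L_a,L_b]+\sigma[L_a,\bar Z_b],
$$
and $[L_a,\bar Z_b]$ is $O(\eta)$ in the $C^1$-norm. The remaining brackets are
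$$
[L_0,L_a]=0,\qquad [\bar L_0,L_a]=\eta\frac\vs\sigma(\bar L_a-\bar zL_a),\qquad [L_0,\bar L_0]=\eta(\bar zL_0-z\bar L_0).
$$
For \eqref{eq:grad}, note that $L_a^*=-\bar L_a-\operatorname{div}\bar L_a$ and $\|L_a^*g\|^2=\|L_ag\|^2+\langle[L_a,L_a^*]g,g\rangle$. By the first assertion, $\sum\|\bar L_ag\|\le C(\sum\|L_ag\|+\|g\|)$.
\end{proof}

\subsection{The basic estimate}
Put $\vr=R^2-|x|^2$ and consider the weight
$$
\varphi=\frac K\vr+\psi,\qquad \psi=9m\log\frac{\vs}{\vs+1/T_1}.
$$
The first term comes from the convexity of the ball. The second will force the solution to be small near $\vs=0$. On $p$-cochains define
$$
P=\vr^{p+1}e^{-\varphi}\,\D\,e^{\varphi}\vr^{-p},\qquad Q(f)^2=\|Pf\|^2+\|P^*f\|^2.
$$

\begin{lem}\label{lem:basic}
For a suitable $K$, depending on $m$ but not on $\tau$, all compactly supported cochains $f$ of degree $p\ge2$ satisfy
$$
\|f\|\le Q(f),\qquad \|P^2f\|+\|(P^*)^2f\|\le C\tau^{c-m}Q(f).
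$$
\end{lem}

\begin{proof}
Let $A_a=L_a+L_a\varphi$ and $P_0=\sum e_aA_a$. For compactly supported $g$,
\begin{equation}\label{eq:bochner}
\|P_0g\|^2+\|P_0^*g\|^2=\sum_a\|A_ag\|^2+\sum_{a,b}\langle[A_a,A_b^*]\iota_bg,\iota_ag\rangle.
\end{equation}
By Lemma~\ref{lem:comm} we can write $[L_a,\bar L_b]=\sum_k(\mu_{ab}^kL_k-\nu_{ab}^k\bar L_k)$. Then
$$
[A_a,A_b^*]=H_{ab}(\varphi)-\sum_k(\mu_{ab}^kA_k+\nu_{ab}^kA_k^*)+O(1),
$$
where $O(1)$ is a function bounded independently of $K$, and
$$
H_{ab}(\varphi)=L_a\bar L_b\varphi+\bar L_bL_a\varphi+\sum_k(\mu_{ab}^kL_k\varphi+\nu_{ab}^k\bar L_k\varphi).
$$
After an integration by parts, the terms other than $H_{ab}(\varphi)$ contribute at least $-\frac12\sum\|A_ag\|^2-C\|g\|^2$ to \eqref{eq:bochner}.

We have $H_{ab}(\psi)=O(m)$. By \eqref{eq:model}, $H_{ab}(|x|^2)=2(1+|z|^2)\delta_{ab}+O(\eta)$ for $a,b\ge1$, and $H_{ab}(|x|^2)=O(\eta)$ if $a$ or $b$ is $0$. Moreover,
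$$
H_{ab}(K/\vr)=\frac K{\vr^2}H_{ab}(|x|^2)+\frac{4K}{\vr^3}\,L_a\vr\,\bar L_b\vr,
$$
and the last matrix is positive semidefinite. In degree $p\ge2$ we have $\sum_{a\ge1}|\iota_ag|^2\ge|g|^2$. Hence, for small $\eta$,
$$
\tfrac12\sum_a\|A_ag\|^2+K\|g/\vr\|^2\le\|P_0g\|^2+\|P_0^*g\|^2+C\|g\|^2,
$$
with $C$ independent of $K$.

Take $g=\vr f$. Then $Pf-P_0g$ and $P^*f-P_0^*g$ are bounded pointwise by $C|f|$, again with $C$ independent of $K$. Fixing $K$ large, we obtain
$$
\|f\|^2+\tfrac14\sum_a\|A_a(\vr f)\|^2\le Q(f)^2.
$$
This proves the first inequality.

The functions $\vr^2L_a\varphi$ are bounded, so $\sum\|L_a(\vr^2f)\|\le CQ(f)$. By \eqref{eq:grad}, $\|\nabla_x(\vr^2f)\|\le CT_2Q(f)$. Now $P^2=\vr^{p+2}e^{-\varphi}d_z^2\,e^\varphi\vr^{-p}$, and $\vr^2\nabla_x\varphi$ is bounded. By \eqref{eq:small}, both $|P^2f|$ and $|(P^*)^2f|$ are at most $C\tau^{c-m}(|\nabla_x(\vr^2f)|+|f|)$. The second inequality follows.
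\end{proof}

\subsection{An approximate solution in $L^2$}
Let $\tilde\alpha=\vr^2e^{-\varphi}\alpha$. The function $e^{-\varphi}$ is bounded on the support of $\alpha$, so
$$
\|\tilde\alpha\|\le C\tau^{c-m},\qquad \|P\tilde\alpha\|\le C\tau^{c-2m}.
$$
By Lemma~\ref{lem:basic} and the Riesz representation theorem, there is $u$ in the $Q$-completion of the compactly supported $2$-cochains such that
$$
(PP^*+P^*P)u=\tilde\alpha,\qquad \|u\|\le Q(u)\le\|\tilde\alpha\|.
$$
The operator $PP^*+P^*P$ is elliptic on $\Omega$, so $u$ is smooth. Put $v=P^*u$, $w=Pu$ and $y=P^*w$, so that $Pv=\tilde\alpha-y$.

\begin{lem}\label{lem:y}
We have $\|y\|\le C\tau^{c-2m}$.
\end{lem}

\begin{proof}
Write $\delta=C\tau^{c-2m}$. By Lemma~\ref{lem:basic}, $\|Pw\|=\|P^2u\|\le\delta$. The cutoffs $\chi=\chi_0(-j^{-1}\log(\vr\vs))$ have compact support in $\Omega$. As $j\to\infty$ they tend to $1$, and $[P,\chi]$ tends uniformly to $0$. By Lemma~\ref{lem:basic} in degree $3$,
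$$
|\langle y,P^*(\chi^2w)\rangle|=|\langle P\tilde\alpha,\chi^2w\rangle-\langle v,(P^*)^2(\chi^2w)\rangle|\le\delta\,Q(\chi^2w),
$$
after increasing $\delta$. Since $w\in L^2$, the left-hand side is at least $\|\chi y\|^2-o(1)\|\chi y\|$, while $Q(\chi^2w)\le\|\chi y\|+\delta+o(1)$. Letting $j\to\infty$ gives $\|y\|\le2\delta$.
\end{proof}

\subsection{Interior estimates}
For $\frac12\le s\le1$, let $\Omega_s=B_{R-s\Delta}\times\{\vs>s/T_2\}$ and
$$
|g|_{k,s}=\sum_{|\nu|\le k}T_2^{-|\nu|}\|\partial^\nu g\|_{L^2(\Omega_s)}.
$$
On these sets $\vr\ge\Delta/4$. We write $\lesssim$ for inequalities that hold up to a constant times a power of $\log\tau$, both of which may depend on $m$ and on the order of differentiation.

\begin{lem}\label{lem:interior}
On $\Omega_1$ we have $u=O_{T_2}(\tau^{-m})$.
\end{lem}

\begin{proof}
The operator $D=P+P^*$ differs from $\vr D_0$ by a term of order zero, where $D_0=\sum(e_aL_a+\iota_aL_a^*)$. The difference $D_0^2-\sum L_a^*L_a$ is a combination of commutators of the $L_a$ and $L_b^*$. So, by Lemma~\ref{lem:comm},
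$$
\|\nabla g\|\lesssim T_2(\|Dg\|+\|g\|)
$$
for cochains $g$ of any degree with compact support in $\Omega_{1/2}$.

On $\Omega_{1/2}$, the first order coefficients of $D$ have $C^k$-norms $\lesssim T_2^{k-1}$ for $k\ge1$. The coefficients of order zero have $C^k$-norms $\lesssim T_2^k$. For fixed $s<s'$ there is a cutoff $\chi$, supported in $\Omega_s$ and equal to $1$ on $\Omega_{s'}$, with $|[D,\chi]|\lesssim1$; here we use the factor $\vs$ in $L_0$. Applying the last inequality to $\chi\,\partial^\nu g$ with $|\nu|\le k$, we obtain, for every smooth $g$,
\begin{equation}\label{eq:ell}
|g|_{k+1,s'}\lesssim|Dg|_{k,s}+|g|_{k,s}.
\end{equation}

Put $u'=v+w$. Then
$$
Du=u',\qquad Du'=\tilde\alpha+\big(P^2+(P^*)^2\big)u.
$$
We have $|\tilde\alpha|_{k,s}\lesssim\tau^{c-m}$, and by \eqref{eq:small} the last term satisfies $|(P^2+(P^*)^2)u|_{k,s}\lesssim|u|_{k+1,s}$. Start from $\|u\|+\|u'\|\le C\tau^{c-m}$ and apply \eqref{eq:ell} alternately to $u$ and $u'$, increasing $s$ each time. This gives $|u|_{k,1}\lesssim\tau^{c-m}$ for all $k$, with the same $c$. A power of $\log\tau$ is at most $C_k\tau$, so the lemma follows from the Sobolev embedding theorem.
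\end{proof}

We can now complete the proof of Proposition~\ref{prop:disc}. By Lemma~\ref{lem:interior}, $v$ and $y$ are $O_{T_2}(\tau^{-m})$ on $\Omega_1$. Interpolating between Lemma~\ref{lem:y} and a Sobolev norm of order $(n+3)m$, we get $\|y\|_1\le C\tau^{c-2m}$ on $\Omega_1$.

Let $\Gamma_0=\vr^{-1}e^\varphi v$, so that
$$
\D\Gamma_0-\alpha=-\vr^{-2}e^\varphi y.
$$
On $\Omega_1$ we have $e^\varphi\le e^{4K\sqrt{\log\tau}}\le C\tau$, and each derivative of $\vr^{-1}e^\varphi$ or $\vr^{-2}e^\varphi$ costs a factor $CT_2$. Hence, on $\Omega_1$,
$$
\Gamma_0=O_{T_2}(\tau^{-m}),\qquad \|\D\Gamma_0-\alpha\|_1\le C\tau^{c-2m}.
$$
Where $1/T_2\le\vs\le2/T_2$, we have in addition $e^\psi\le(2T_1/T_2)^{9m}=C\tau^{-m}$. So $\|\Gamma_0\|_1\le C\tau^{c-2m}$ on that region. Since $\alpha=0$ for $\vs\le2/T_2$, the cochain
$$
\Gamma=\big(1-\chi_0(T_2\vs)\big)\Gamma_0,
$$
extended by zero, has the required properties. \qed

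\begin{thebibliography}{99}

\bibitem{BX} D.~Broka and P.~Xu. Symplectic realizations of holomorphic Poisson manifolds. arXiv:1512.08847.

\bibitem{BDN} H.~Bursztyn, T.~Drummond, and C.~Netto. Dirac structures and Nijenhuis operators. arXiv preprint, 2021.

\bibitem{BLM} H.~Bursztyn, H.~Lima, and E.~Meinrenken. Splitting theorems for Poisson and related structures. {\em J. Reine Angew. Math.} {\bf 754} (2019), 281--312.

\bibitem{Conn} J.~Conn. Normal forms for smooth Poisson structures. {\em Ann. of Math.} {\bf 121} (1985), 565--593.

\bibitem{CDW} A.~Coste, P.~Dazord, and A.~Weinstein. Groupo\"{\i}des symplectiques. {\em Publ. D\'ep. Math. Nouvelle S\'er. A} {\bf 2}, Univ. Claude-Bernard, Lyon, 1987, 1--62.

\bibitem{GZ} I.~M. Gelfand and I.~Zakharevich. Webs, Lenard schemes, and the local geometry of bihamiltonian Toda and Lax structures. arXiv:math/9903080.

\bibitem{Ho} L.~H\"ormander. {\em An introduction to complex analysis in several variables}. Third edition, North-Holland, 1990.

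\bibitem{Kar} M.~V. Karasev. Analogues of objects of the theory of Lie groups for nonlinear Poisson brackets. {\em Math. USSR Izv.} {\bf 28} (1987), 497--527.

\bibitem{LM} C.~LeBrun and L.~J. Mason. Nonlinear gravitons, null geodesics, and holomorphic disks. {\em Duke Math. J.} {\bf 136} (2007), 205--273.

\bibitem{Lewy} H.~Lewy. An example of a smooth linear partial differential equation without solution. {\em Ann. of Math.} {\bf 66} (1957), 155--158.

\bibitem{MM} F.~Magri and C.~Morosi. A geometrical characterization of integrable Hamiltonian systems through the theory of Poisson-Nijenhuis manifolds. {\em Quaderno} 19, University of Milan, 1984.

\bibitem{Mo} J.~Moser. A rapidly convergent iteration method and non-linear partial differential equations I. {\em Ann. Scuola Norm. Sup. Pisa} {\bf 20} (1966), 265--315.

\bibitem{NN} A.~Newlander and L.~Nirenberg. Complex analytic coordinates in almost complex manifolds. {\em Ann. of Math.} {\bf 65} (1957), 391--404.

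\bibitem{Pa1} A.~Panasyuk. Symplectic realizations of bihamiltonian structures. arXiv:math/0001126.

\bibitem{Pa2} A.~Panasyuk. Kronecker webs, Nijenhuis operators, and nonlinear PDEs. arXiv:1705.03522.

\bibitem{Pe1} F.~Petalidou. Sur la symplectisation de structures bihamiltoniennes. {\em Bull. Sci. Math.} {\bf 124} (2000), 255--286.

\bibitem{Pe2} F.~Petalidou. On the symplectic realization of Poisson-Nijenhuis manifolds. arXiv:1501.07830.

\bibitem{Sj} J.~Sj\"ostrand. Singularit\'es analytiques microlocales. {\em Ast\'erisque} {\bf 95} (1982).

\bibitem{SX} M.~Sti\'enon and P.~Xu. Poisson quasi-Nijenhuis manifolds. {\em Comm. Math. Phys.} {\bf 270} (2007), 709--725.

\bibitem{Tu1} F.-J. Turiel. On the local theory of Veronese webs. arXiv:1001.3098.

\bibitem{Tu2} F.-J. Turiel. The local product theorem for bihamiltonian structures. arXiv:1107.2243.

\bibitem{Web} S.~M. Webster. A new proof of the Newlander--Nirenberg theorem. {\em Math. Z.} {\bf 201} (1989), 303--316.

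\bibitem{We} A.~Weinstein. The local structure of Poisson manifolds. {\em J. Differential Geom.} {\bf 18} (1983), 523--557.

\end{thebibliography}
\end{document}
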